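\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\dR}{\Delta_{\rm dR}}

\begin{document}

\title{Linear stability of black holes with bumpy horizons\\ supported by vortices and pions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the linear mode-stability problem for static black holes with compact bumpy horizons in $3+1$ Einstein gravity coupled to a non-linear sigma model. The target space and the coupling are arbitrary, and no symmetry of the horizon or of the perturbation is assumed. Every branched minimal surface in the target determines a unique horizon geometry. The coupled perturbations split into Regge--Wheeler and Zerilli sectors, which are always stable, and a third sector governed by the second variation of the energy of the surface. This gives a necessary and sufficient criterion for stability. Black holes supported by holomorphic vortices in $\mathbb{CP}^1$, or in any K\"ahler target, are stable for every mass, genus and cosmological constant $\Lambda$. Those of the $SU(2)$ pion model are all unstable for $\Lambda\geq0$, and for $\Lambda<0$ they are stable exactly above a critical radius. We also prove that the vortex-deformed Nariai instanton has a single negative mode.
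\end{abstract}

\maketitle

\section{Introduction}

The stability theory of static black holes in four dimensions was built for horizons of constant curvature, whose symmetry reduces the linearized Einstein equations to the Regge--Wheeler and Zerilli equations \cite{RW,Z}. In higher dimensions the reduction extends to horizons that are Einstein manifolds \cite{KI}, and stability then depends on the spectrum of an operator on the horizon \cite{GH,Hartnoll}.

Canfora, Gomberoff, Henr\'iquez-Baez and Vera found four-dimensional black holes outside both classes \cite{CGHV}. In their solutions, vortices of the $SU(2)$ non-linear sigma model (NLSM) produce bumps in the curvature of a horizon that generically has no isometry. The construction has since been extended to K\"ahler targets, electromagnetic charges and higher dimensions \cite{CGHO1,CGHO2}. Existence of the horizon metric for general vortex configurations on the sphere was proved in Ref.~\cite{GHV}, which also constructed a Nariai-type instanton for the $\mathbb{CP}^1$ model.

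Whether these black holes are stable has remained open. Reference~\cite{CGHV} argued that vorticity protects the bumps, but deferred the dynamical analysis, and Ref.~\cite{CGHO2} lists it as an unsolved problem. Reference~\cite{GHV} observed that the matter action has negative directions for $SU(2)$ and none for $\mathbb{CP}^1$, and left open the effect of mixing with the metric. The perturbative studies of related backgrounds that we know of concern spherically symmetric hedgehogs \cite{WT,CM}, with an instability reported in Ref.~\cite{CM}.

Here we settle the question for neutral black holes with compact horizons, keeping all metric and matter perturbations. We first determine the backgrounds for every genus and every target. We then show that stability is equivalent to a single inequality, Eq.~\eqref{criterion}, between a number fixed by the horizon map and a number fixed by the lapse function. The vortices of Ref.~\cite{CGHV} always satisfy it in the $\mathbb{CP}^1$ model. In the pion model they satisfy it only for sufficiently large anti-de Sitter (AdS) black holes. The same method answers the question about negative modes raised in Ref.~\cite{GHV}.

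\section{The Einstein-NLSM}

Let $\phi$ take values in a Riemannian manifold, whose inner product we denote by a dot. The action and field equations are
\begin{gather}
I=\frac{1}{2\kappa}\int d^4x\sqrt{-g}\,\big(R-2\Lambda-c\,\partial_M\phi\cdot\partial^M\phi\big),\qquad c>0,\\
E_{MN}\equiv R_{MN}-\Lambda g_{MN}-c\,\partial_M\phi\cdot\partial_N\phi=0,\qquad \tau\equiv\nabla^M\partial_M\phi=0 .
\end{gather}
The pion model has the unit $S^3$ as target and the $\mathbb{CP}^1$ model has the unit $S^2$. In both, $c=K/2$ in the notation of Ref.~\cite{CGHV}.

We consider backgrounds
\begin{equation}
ds^2=g_{ab}dx^adx^b+r^2\sigma_{ij}(y)dy^idy^j,\qquad g_{ab}dx^adx^b=-f(r)dt^2+\frac{dr^2}{f(r)},\qquad \phi=\phi(y),
\label{ansatz}
\end{equation}
where $(\Sigma,\sigma)$ is a closed, connected, oriented surface and $\phi$ is not constant. The derivatives $D_a$ and $\Box$ refer to $g_{ab}$, and $r_a=D_ar$. The derivatives $\nabla_i$ and $\Delta$, the Gauss curvature $\KK$ and the area element $dA$ refer to $\sigma_{ij}$, which also raises the indices $i,j$. The Ricci tensor is
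\begin{equation}
R_{ab}=\tfrac12R^{(2)}g_{ab}-\frac2rD_aD_br,\qquad R_{ij}=(\KK-r\Box r-r_ar^a)\,\sigma_{ij}.
\end{equation}
It is useful to define
\begin{equation}
Z_{ab}=D_aD_br-\tfrac12g_{ab}\Box r,\qquad B=r\Box r+r_ar^a+\Lambda r^2 .
\end{equation}
On the background $Z_{ab}=0$, and separation of variables makes $B$ a constant $\gamma$, which we scale to $0$ or $\pm1$. The field equations become
\begin{gather}
f=\gamma-\frac{2m}{r}-\frac{\Lambda}{3}r^2,\\
\partial_i\phi\cdot\partial_j\phi=e\,\sigma_{ij},\qquad \nabla^i\partial_i\phi=0,\label{minimal}\\
\KK=\gamma+c\,e ,\label{liouville}
\end{gather}
where the first of Eqs.~\eqref{minimal} defines the function $e\geq0$.

Equations~\eqref{minimal} involve only the conformal class of $\sigma$. They say that $\phi$ is a branched minimal immersion, so $e$ has finitely many zeros \cite{EL}. Equivalently, $(\sigma,\phi)$ is a critical point, with respect to both arguments, of
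\begin{equation}
\EE[\sigma,\phi]=\frac12\int_\Sigma\partial_i\phi\cdot\partial^i\phi\,dA .
\end{equation}
The vortices of Ref.~\cite{CGHV} are the holomorphic maps onto an equator $S^2\subset S^3$. For them $\EE=4\pi Q$, where $Q=\frac12\sum|q_i|$ is the degree, and Eq.~\eqref{liouville} is the sourced Liouville equation.

By a black hole we mean a solution with $f(r_H)=0$ and $f'(r_H)>0$ at some $r_H>0$. Its exterior extends to infinity or, if $\Lambda>0$, to the cosmological horizon. Since $r_Hf'(r_H)=\gamma-\Lambda r_H^2$, black holes with $\Lambda\geq0$ have $\gamma=1$.

\section{The geometry of the horizon}

\subsection{A spectral gap}

Let $\Delta Y=-\lambda Y$ with $\lambda>0$ on a closed surface. For any constant $\theta$, Bochner's formula gives
\begin{equation}
\int\big|\nabla_i\nabla_jY-\tfrac12\sigma_{ij}\Delta Y\big|^2dA+\int(\KK-\theta)|\nabla Y|^2dA=\Big(\frac\lambda2-\theta\Big)\int|\nabla Y|^2dA .
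\label{bochner}
\end{equation}
Hence $\lambda>2\theta$ whenever $\KK>\theta$ on a dense set, which is Lichnerowicz's estimate. By Eq.~\eqref{liouville} it applies with $\theta=\gamma$:
\begin{equation}
\mu^2\equiv\lambda-2\gamma>0 .
\label{gap}
\end{equation}

The same bound holds for every eigenvalue of the non-negative Hodge--de Rham Laplacian $\dR$ on one-forms. Exact and coexact eigenforms come from scalar eigenfunctions. Harmonic forms have $\lambda=0$, but they require positive genus, and then $\gamma=-1$ by Eq.~\eqref{GB} below.

\subsection{Existence and uniqueness}

Let $A$ be the area of $\Sigma$ and $\chi$ its Euler characteristic. Integrating Eq.~\eqref{liouville} gives
\begin{equation}
\gamma A=\beta\equiv2\pi\chi-c\,\EE ,
\label{GB}
\end{equation}
so $\gamma$ must be the sign of $\beta$. We show that this condition is also sufficient.

Choose a metric $\sigma_0$ of unit area and constant curvature $\KK_0$ in the conformal class, and write $e\,dA=e_0\,dA_0$. The equation $-\frac12\Delta_0b=ce_0-\KK_0+\beta$ has a smooth solution $b$, since its right side has zero mean. With $\sigma=\exp(b+\psi)\sigma_0$, Eq.~\eqref{liouville} reads
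\begin{equation}
-\tfrac12\Delta_0\psi=\gamma\exp(b+\psi)-\beta .
\end{equation}
If $\gamma=0$, the solutions are the constants. If $\gamma=-1$, large positive and negative constants are super- and subsolutions, so a solution exists \cite{KW}. It is unique by the maximum principle (see also Ref.~\cite{LT}).

If $\gamma=1$, then $\Sigma$ is a sphere and $0<\beta<4\pi$. After subtracting the mean of $\psi$, the equation is the $\theta=1$ member of the family
\begin{equation}
-\Delta_0\psi=2\theta\beta(\rho-1),\qquad \rho=\frac{\exp(b+\psi)}{\int\exp(b+\psi)dA_0},\qquad\int\psi\,dA_0=0,\qquad0\leq\theta\leq1 .
\label{path}
\end{equation}
Moser's inequality \cite{Moser} states that $\log\int\exp(\psi)dA_0\leq\frac1{16\pi}\int|\nabla\psi|^2dA_0+C$ for functions of zero mean. Therefore $\frac12\int|\nabla\psi|^2dA_0-2\beta\log\int\exp(b+\psi)dA_0$ is coercive, and its minimizer is a smooth solution. This recovers the existence result of Ref.~\cite{GHV}.

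For uniqueness we follow the backward continuity method of Bando and Mabuchi \cite{BM}; a general theorem of this kind is given in Ref.~\cite{Bern}. For any solution of Eq.~\eqref{path}, the metric $\sigma_\theta=\beta\rho\,\sigma_0$ satisfies
\begin{equation}
(\KK_\theta-\theta)\,dA_\theta=\big[ce_0+(1-\theta)\beta\big]dA_0 .
\end{equation}
The linearization $\ell_\theta$ of Eq.~\eqref{path} has quadratic form $\int|\nabla\eta|^2dA_\theta-2\theta\int(\eta-\bar\eta)^2dA_\theta$, where $\bar\eta$ is the $\sigma_\theta$-average. By Eq.~\eqref{bochner} this is positive on non-constant functions. Each solution thus lies on a locally unique branch, along which $\ell_\theta\,\partial_\theta\psi=2\beta(\rho-1)$ and
\begin{equation}
\frac{d}{d\theta}\,\frac12\int|\nabla\psi|^2dA_0=\theta\int\partial_\theta\psi\;\ell_\theta\,\partial_\theta\psi\,dA_0\geq0 .
\end{equation}
So $\psi$ stays bounded in $H^1$ as $\theta$ decreases. Moser's and Jensen's inequalities then bound $\rho$ in $L^2$, and elliptic estimates bound all derivatives of $\psi$. Every branch therefore continues to $\theta=0$, where $\psi=0$ is the only solution. Local uniqueness forces all branches to coincide.

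We conclude that \emph{each branched minimal immersion of a closed Riemann surface into the target determines exactly one horizon metric, with $\gamma=\operatorname{sign}\beta$.} For $\beta=0$ uniqueness holds up to a scale, which can be absorbed in $r$.

For vortices, $\beta=2\pi(\chi-KQ)$. The bound $KQ<2$ of Ref.~\cite{CGHV} is thus needed only for $\gamma=1$, and in AdS spherical horizons carry any vorticity. Every non-constant elliptic function gives a bumpy torus with $\gamma=-1$, so doubly periodic arrays of bumps, asked about in Ref.~\cite{CGHV}, exist with this value of $\gamma$. The pion model also has solutions that leave the equator. The Clifford torus gives the flat horizon of Ref.~\cite{ACGO}, and Lawson's minimal surfaces \cite{Lawson} give horizons of every higher genus.

\section{Linear perturbations}

\subsection{Gauge and field equations}

We write a general perturbation as
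\begin{equation}
\delta g_{ab}=h_{ab},\qquad\delta g_{ai}=r^2A_{ai},\qquad\delta g_{ij}=r^2(H\sigma_{ij}+T_{ij}),\qquad\delta\phi=\xi ,
\end{equation}
with $T_{ij}$ traceless. The main step is to treat $X=(T,\xi)$ as one field, with norm
\begin{equation}
\|X\|^2=\int_\Sigma\Big(\frac1{4c}T_{ij}T^{ij}+|\xi|^2\Big)dA .
\label{norm}
\end{equation}
A diffeomorphism with components $(\eta_a,v^i)$ changes $\delta g_{ai}$ by $\nabla_i\eta_a+r^2D_av_i$, and changes $X$ by
\begin{equation}
\DD v=\big(\nabla_iv_j+\nabla_jv_i-\sigma_{ij}\nabla_kv^k,\ v^k\partial_k\phi\big).
\end{equation}
The operator $\DD$ is injective, because $d\phi$ is injective on a dense set. Hence the elliptic operator $\DD^*\DD$ is invertible, and a unique $v$ makes $X$ orthogonal to the range of $\DD$. The Hodge decomposition then lets us remove the exact part of $A_{ai}$ with $\eta_a$. We arrive at the gauge
\begin{equation}
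\nabla^jT_{ij}=2c\,\xi\cdot\partial_i\phi,\qquad\nabla^iA_{ai}=0 ,
\label{gauge}
\end{equation}
in which only $y$-independent $\eta_a$ remain free. Let $\TT$ denote the space of pairs $X$ obeying the first condition.

Set $h=g^{ab}h_{ab}$, $F_{abi}=D_aA_{bi}-D_bA_{ai}$ and $J_i=D^a(r^2A_{ai})$. Let $\delta_2$ be the variation of a two-dimensional expression under $g_{ab}\to g_{ab}+h_{ab}$ and $r\to r(1+H/2)$. We use the standard variation of the Ricci tensor of a warped product \cite{KIS}, together with
\begin{equation}
\delta\tau=\nabla^M\nabla_M\xi+\mathcal R(\xi,\partial_M\phi)\partial^M\phi-\delta g_{MN}\nabla^M\partial^N\phi-\big(\nabla^M\delta g_{MN}-\tfrac12\nabla_N\,g^{PQ}\delta g_{PQ}\big)\partial^N\phi ,
\end{equation}
where $\mathcal R$ is the target curvature. The result is
\begin{align}
\delta E_{ab}&=\delta_2\Big[\tfrac12R^{(2)}g_{ab}-\frac2rD_aD_br-\Lambda g_{ab}\Big]-\frac{\Delta h_{ab}}{2r^2},\label{Eab}\\
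2\,\delta E_{ai}&=\nabla_i\Big[D^bh_{ab}-rD_a\frac hr-D_aH\Big]-\frac1{r^2}D^b(r^4F_{bai})+(\dR-2\gamma)A_{ai},\label{Eai}\\
\delta E_{ij}&=-\big(\delta_2B+\tfrac12\Delta H\big)\sigma_{ij}-\tfrac12\nabla_i\nabla_jh+\nabla_{(i}J_{j)}-\tfrac12D^a(r^2D_aT_{ij})+\tfrac12(\LL X)_{ij},\label{Eij}\\
r^2\delta\tau&=\big(\tfrac12\nabla^ih-J^i\big)\partial_i\phi+D^a(r^2D_a\xi)-(\LL X)_\xi .\label{Etau}
\end{align}
Here, with TF denoting the traceless part,
\begin{equation}
\begin{split}
(\LL X)_{ij}&=2c\Big[e\,T_{ij}-2\big(\nabla_{(i}\xi\cdot\partial_{j)}\phi\big)^{\rm TF}\Big],\\
(\LL X)_\xi&=-\nabla^i\nabla_i\xi-\mathcal R(\xi,\partial_i\phi)\partial^i\phi+\nabla_i(T^{ij}\partial_j\phi).
\end{split}
\label{L}
\end{equation}

The non-constant curvature of the horizon enters this computation in only two places. In $2\delta E_{ai}$ it completes the operator $-\nabla^j\nabla_j+\KK=\dR$. The field $X$ adds $D_a(\nabla^jT_{ij}-2c\,\xi\cdot\partial_i\phi)$ to that equation, and this vanishes by Eq.~\eqref{gauge}. In $\delta E_{ij}$, the intrinsic Ricci tensor of $\Sigma$ varies by
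\begin{equation}
\KK\,T_{ij}+\tfrac12\big(\nabla^k\nabla^lT_{kl}-\Delta H\big)\sigma_{ij}.
\end{equation}
The double divergence cancels the trace part of the matter term, again by Eq.~\eqref{gauge}. The term $\KK T_{ij}$ combines with $-BT_{ij}$ to give $(\KK-\gamma)T_{ij}=ce\,T_{ij}$.

\subsection{Deformations of the horizon map}

The operator $\LL$ is symmetric in the norm \eqref{norm}, and integration by parts gives
\begin{equation}
\langle X,\LL X\rangle=\int\Big[|\nabla\xi|^2-\xi\cdot\mathcal R(\xi,\partial_i\phi)\partial^i\phi-2T^{ij}\nabla_i\xi\cdot\partial_j\phi+\frac e2T_{ij}T^{ij}\Big]dA .
\label{hessian}
\end{equation}
This is the second derivative of $\EE[\sigma\exp(\epsilon T),\exp_\phi(\epsilon\xi)]$ at $\epsilon=0$. Thus $\LL$ is the Hessian of $\EE$ with respect to the map and the conformal structure together.

Since $\EE$ is invariant under diffeomorphisms and Weyl rescalings, and the background is critical, we have $\LL\DD=0$. By symmetry, $\LL$ maps $\TT$ into itself. On $\TT$ it agrees with the self-adjoint operator $\LL+\DD\DD^*$, which is elliptic, with principal symbol $|k|^2/2c$ on $T$ and $|k|^2$ on $\xi$. So $\TT$ has a basis of smooth eigenfunctions of $\LL$, with discrete spectrum bounded below.

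The traceless part of Eq.~\eqref{Eij} and Eq.~\eqref{Etau} now combine into
\begin{equation}
D^a(r^2D_aX)-\LL X=\DD\big(J-\tfrac12\nabla h\big).
\end{equation}
The left side lies in $\TT$ and the right side in its orthogonal complement, so both vanish. Injectivity of $\DD$ gives $J_i=\frac12\nabla_ih$, and since $J_i$ is divergence-free, both are zero. We obtain
\begin{equation}
D^a(r^2D_aX)=\LL X,\qquad J_i=0,\qquad\nabla_ih=0 .
\label{master1}
\end{equation}
The remaining equations contain neither $X$ nor $\KK$. They are the vacuum equations, with the spherical harmonics replaced by eigenfunctions on $\Sigma$.

\subsection{Axial and polar modes}

Take $A_{ai}=A_aV_i$, with $V$ divergence-free and $\dR V=\lambda V$. The divergence-free part of Eq.~\eqref{Eai} is $D^b(r^4F_{ba})=\mu^2r^2A_a$. Write $r^4F_{ab}=\Omega\,\epsilon_{ab}$, with $\epsilon_{ab}$ the volume form of $g_{ab}$, as in Ref.~\cite{GS}. Solving for $A_a$ and taking the curl gives
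\begin{equation}
A_a=\frac{\epsilon_{ba}D^b\Omega}{\mu^2r^2},\qquad D^a\Big(\frac1{r^2}D_a\Omega\Big)=\frac{\mu^2}{r^4}\,\Omega .
\label{master2}
\end{equation}
This is the Regge--Wheeler equation for $\Omega/r$.

Next let $h_{ab}$ and $H$ be proportional to a scalar eigenfunction with $\lambda>0$, so that $h=0$. The gradient part of Eq.~\eqref{Eai}, the traceless part of Eq.~\eqref{Eab} and the trace of Eq.~\eqref{Eij} give
\begin{equation}
D^bh_{ab}=D_aH,\qquad\delta_2Z_{ab}=\frac{\lambda}{4r}h_{ab},\qquad\delta_2B=\frac\lambda2H .
\label{polar}
\end{equation}
We reduce these along the lines of Ref.~\cite{ST}. The mass function, defined by $2M=r(\gamma-r_ar^a-\Lambda r^2/3)$, satisfies the identity $2D_aM=(\gamma-B)r_a-2rZ_{ab}r^b$. Varying it and using Eq.~\eqref{polar}, we find that $\zeta\equiv-4\,\delta_2M/\lambda-rH$ obeys
\begin{equation}
D_a\zeta=h_{ab}r^b-rD_aH .
\label{dzeta}
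\end{equation}
Varying the definition of $M$ instead gives $2\delta_2M=r[(rf'/2-f)H+r^aD_a\zeta]$. Comparison with the definition of $\zeta$ yields
\begin{equation}
UH=-2r^aD_a\zeta-\frac{\lambda\zeta}{r},\qquad U\equiv\lambda+rf'-2f=\mu^2+\frac{6m}r .
\label{Heq}
\end{equation}
The function $U$ is monotonic in $r$, equals $\lambda+r_Hf'(r_H)>0$ at the horizon, and tends to $\mu^2>0$. It is therefore positive in the exterior, even when $m<0$.

The divergence of Eq.~\eqref{dzeta} is $\Box\zeta=-r\Box H$. Using this and $2B=\Box r^2+2\Lambda r^2$, we get
\begin{equation}
2\delta_2B=\Box(r^2H)-2D^a(r\,h_{ab}r^b)+2\Lambda r^2H=-r\Box\zeta-2r^aD_a\zeta+2\gamma H .
\end{equation}
The last of Eqs.~\eqref{polar} is then $r\Box\zeta+2r^aD_a\zeta+\mu^2H=0$. Eliminating $H$ with Eq.~\eqref{Heq},
\begin{equation}
D^a\Big(\frac1{U^2}D_a\zeta\Big)=\frac{\lambda\mu^2}{r^2U^3}\,\zeta .
\label{master3}
\end{equation}
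This is the Zerilli equation for $\zeta/U$. If $\zeta=0$, then $H=0$ and $h_{ab}r^b=0$, so the traceless tensor $h_{ab}$ vanishes. Likewise $\Omega=0$ implies $A_a=0$. No perturbation is lost in the reduction.

Finally, $y$-independent $h_{ab}$ and $H$ obey the vacuum equations of a warped product. By Birkhoff's theorem they amount to a change of $m$, up to gauge.

\section{Stability of the black holes}

\subsection{The criterion}

By a growing mode we mean a solution proportional to $\exp(st)$, with $\operatorname{Re}s>0$, that is not pure gauge and is smooth on the future horizons. For $\Lambda=0$ it must be polynomially bounded, together with its derivatives. For $\Lambda<0$ it must be normalizable, so that it preserves the conformal boundary metric and the boundary value of $\phi$. We call a black hole stable if it has no growing mode.

The passage to the gauge \eqref{gauge} preserves smoothness and polynomial bounds. In AdS, starting from Fefferman--Graham gauge, it has $v=O(r^{-3})$, $\eta_t=O(r^{-1})$ and $\eta_r=O(r^{-2})$. Hence $X$, $A_t$ and $H$ tend to zero at infinity. By Eqs.~\eqref{master1}, \eqref{master2} and \eqref{Heq}, this selects
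\begin{equation}
X=O(r^{-3}),\qquad\Omega=\Omega_0+O(r^{-1}),\qquad\zeta=\zeta_0+O(r^{-2}).
\label{bc}
\end{equation}
The last condition is the Robin condition of Ref.~\cite{MP}.

After expansion in eigenfunctions, each of Eqs.~\eqref{master1}, \eqref{master2} and \eqref{master3} has the form $D^a(pD_a\Psi)=q\Psi$ with $p(r)>0$. It has the conserved energy
\begin{equation}
\frac12\int\Big[\frac pf(\partial_t\Psi)^2+pf(\partial_r\Psi)^2+q\Psi^2\Big]dr .
\label{energy}
\end{equation}
For a growing mode $\Psi=u(r)\exp(st)$, multiplication by $\bar u$ and integration over the exterior give
\begin{equation}
s^2\int\frac pf|u|^2dr+\int\big(pf|u'|^2+q|u|^2\big)dr=\big[pf\,\bar uu'\big]=0 .
\label{identity}
\end{equation}
The boundary term vanishes because $u$ decays exponentially in the tortoise coordinate $r_*$ at the horizons and, for $\Lambda=0$, at infinity. In AdS it vanishes at infinity by Eq.~\eqref{bc}.

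If the second integral is non-negative, Eq.~\eqref{identity} forces $s^2\leq0$, a contradiction. In the axial and polar sectors $q>0$ by Eq.~\eqref{gap}. These sectors are therefore stable for every target and every horizon.

In the remaining sector $p=r^2$, and $q$ is an eigenvalue of $\LL$ on $\TT$. Define
\begin{equation}
\nu=-\inf_X\frac{\langle X,\LL X\rangle}{\|X\|^2},\qquad\nu_c=\inf_u\frac{\int r^2f\,u'^2\,dr}{\int u^2\,dr},
\label{nu}
\end{equation}
where $X$ is unconstrained and $u$ has compact support in the exterior. Both numbers are non-negative, the first because $\LL\DD=0$. If $\nu>0$, then $-\nu$ is the lowest eigenvalue on $\TT$. If $\nu\leq\nu_c$, the second integral in Eq.~\eqref{identity} is non-negative for every eigenvalue, and there is no growing mode.

Suppose instead that $\nu>\nu_c$, and take $q=-\nu$. The radial equation for $ru$ is
\begin{equation}
\Big[-\frac{d^2}{dr_*^2}+f\Big(\frac{f'}r-\frac{\nu}{r^2}\Big)\Big](ru)=-s^2\,ru .
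\label{schr}
\end{equation}
The quadratic form of this operator is $\int(r^2fu'^2-\nu u^2)dr$, which takes negative values. The potential tends to $0$ or $+\infty$ at each end, so there is no negative essential spectrum. Hence there is a bound state with $s>0$.

This state behaves as $\exp(sr_*)$ at the event horizon, so the mode is smooth on the future horizon. It likewise meets the condition at the other end. With all other perturbations set to zero, it solves Eqs.~\eqref{Eab}--\eqref{Etau}. It is not pure gauge, because $X\in\TT$ is nonzero.

We have proved the main result. \emph{A black hole of the form \eqref{ansatz} is stable if and only if}
\begin{equation}
\boxed{\ \nu\leq\nu_c\ }
\label{criterion}
\end{equation}
\emph{and in that case the energy \eqref{energy} is non-negative in every sector.} This is the sigma-model counterpart of the Gibbons--Hartnoll criterion for Einstein horizons \cite{GH,Hartnoll}.

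\subsection{The threshold}

Trial functions for $\nu_c$ need not vanish at a horizon, since $f$ has a simple zero there and a logarithmic cutoff costs arbitrarily little. For $\Lambda>0$, the choice $u=1$ gives $\nu_c=0$. For $\Lambda=0$ we have $r^2f=r(r-r_H)\geq(r-r_H)^2$, so Hardy's inequality gives $\nu_c\geq1/4$. Scaling near-optimizers of that inequality to large $r$ shows that $\nu_c=1/4$.

For $\Lambda<0$, put $x=|\Lambda|r_H^2/3$ and $z=r/r_H$. Then
\begin{equation}
\nu_c=\inf_u\frac{\int_1^\infty W(\partial_zu)^2dz}{\int_1^\infty u^2dz},\qquad W=\gamma z(z-1)+x(z^4-z).
\end{equation}
The trial function $u=z^{-3}$ gives an upper bound. For a lower bound we use $\int W(\partial_zu)^2\geq-\int u^2\,\partial_z(W\partial_z\omega)/\omega$, valid for any positive $\omega$. The choice $\omega=z^{-2}$ gives
\begin{equation}
-\frac{\partial_z(W\partial_z\omega)}{\omega}=2x\Big(z^2+\frac2z\Big)+2\gamma\Big(\frac2z-1\Big)\geq6x-2|\gamma| .
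\end{equation}
Collecting the three cases,
\begin{equation}
\nu_c=0\quad(\Lambda>0),\qquad\nu_c=\frac14\quad(\Lambda=0),\qquad6x-2|\gamma|\leq\nu_c\leq\frac{15x+3\gamma}2\quad(\Lambda<0).
\label{threshold}
\end{equation}
In AdS, $\nu_c$ is concave in $x$, hence continuous. The lower bound with $\gamma=0$ shows that it increases with slope at least $6$. For a fixed horizon map, stability therefore changes at most once as $r_H$ grows.

\subsection{Holomorphic vortices}

Let the target be K\"ahler, with K\"ahler form $\varpi$. For every metric $\sigma$ and every map $\phi$, the Bogomol'nyi bound $\EE\geq|\int\phi^*\varpi|$ holds, with equality for holomorphic or antiholomorphic maps \cite{EL}. The right side is a homotopy invariant that does not involve $\sigma$. Such a map therefore minimizes $\EE$ under joint variations of $\sigma$ and $\phi$, and Eq.~\eqref{hessian} gives $\nu=0$.

Thus \emph{every black hole supported by a holomorphic map into a K\"ahler target is stable, for all $c$, $\Lambda$, masses and genera.} This includes all solutions \eqref{ansatz} of the $\mathbb{CP}^1$ model, since a conformal map into $S^2$ is holomorphic or antiholomorphic. It also includes the neutral four-dimensional Einstein-NLSM black holes of Refs.~\cite{CGHO1,CGHO2} whenever their horizons are compact.

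\subsection{Pions}

Now place the vortices on an equator of $S^3$, with constant unit normal $n$. The operator $\LL$ splits into the non-negative $\mathbb{CP}^1$ block and the normal block $X=(0,\vartheta n)$. On the latter it acts as $-\Delta-2e$, whose lowest eigenvalue is therefore $-\nu$. The trial function $\vartheta=1$ and the bound $-\Delta\geq0$ give
\begin{equation}
\frac{8\pi Q}{A}\leq\nu\leq2\max_\Sigma e .
\end{equation}
For $\gamma=1$ we have $A=2\pi(2-KQ)$, and so
\begin{equation}
\nu\geq\frac{4Q}{2-KQ}>2Q\geq2 .
\label{nupion}
\end{equation}
This exceeds both $0$ and $1/4$.

No other pion configuration avoids the conclusion. For $\Lambda\geq0$ the horizon is a sphere, and every branched minimal two-sphere in $S^3$ lies in an equator \cite{Almgren,Calabi}. Hence \emph{for $\Lambda\geq0$ every black hole \eqref{ansatz} of the $SU(2)$ model is unstable.} The growing mode slides the vortices off the equator. Vorticity cannot prevent this, because $\pi_2(S^3)=0$.

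The instability is fast however small $K$ is. For $\Lambda=0$, take $u=(z-1)^{1/2}z^{-3}$ as a trial function in Eq.~\eqref{schr}. Then
\begin{equation}
\int_1^\infty u^2dz=\frac1{20},\qquad\int_1^\infty z(z-1)(\partial_zu)^2dz=\frac1{16},\qquad\int_1^\infty\frac{z^3u^2}{z-1}dz=\frac12 ,
\end{equation}
so the largest growth rate satisfies
\begin{equation}
s^2r_H^2\geq\frac{4\nu-5}{40}>\frac{8Q-5}{40}.
\end{equation}
The e-folding time is less than $4r_H$ for every vortex configuration.

For $\Lambda<0$, the black hole is stable exactly when $x\geq x_*$, where $\nu_c(x_*)=\nu$. If $\nu_c>\nu$ for all allowed $x$, the whole family is stable. When the transition occurs, Eq.~\eqref{threshold} locates it:
\begin{equation}
\frac{2\nu-3\gamma}{15}\leq x_*\leq\frac{\nu+2|\gamma|}{6}.
\end{equation}
By Eq.~\eqref{nupion} it always occurs for $\gamma=1$, with $x_*>1/15$. The same bounds apply to the non-equatorial pion solutions, with $\nu$ given by Eq.~\eqref{nu}.

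\subsection{The Nariai instanton}

In units with $\Lambda=1$, the $\mathbb{CP}^1$ instanton of Ref.~\cite{GHV} is the product of a unit sphere and a horizon $(\Sigma,\sigma)$ with $\gamma=1$. Its interpretation as a decay channel requires exactly one negative mode. That reference expected this for small $K$ and left the general case open.

For a perturbation $Y=(k_{MN},\xi)$ of the metric and the map, define $w_N=\nabla^Mk_{MN}-\frac12\nabla_Nk^M{}_M-2c\,\xi\cdot\partial_N\phi$ and
\begin{align}
\mathcal PY&\equiv\big(2\,\delta E_{MN}-2\nabla_{(M}w_{N)},\ -\delta\tau-w^N\partial_N\phi\big)\label{P1}\\
&=\Big((\Delta_L-2)k_{MN}+4c\,\xi\cdot\nabla_M\partial_N\phi,\nonumber\\
&\qquad-\nabla^M\nabla_M\xi-\mathcal R(\xi,\partial_M\phi)\partial^M\phi+2c(\xi\cdot\partial_M\phi)\partial^M\phi+k^{MN}\nabla_M\partial_N\phi\Big).\label{P2}
\end{align}
Here $\Delta_L$ is the Lichnerowicz Laplacian, and $\mathcal P$ is self-adjoint in the four-dimensional version of the norm \eqref{norm}.

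As usual \cite{GHP,GP}, the conformal factor is treated by contour rotation, and negative modes are counted among the transverse traceless perturbations, now defined by $k^M{}_M=0$ and $w_N=0$. For these the trace of $\delta E_{MN}$ vanishes, so they do not mix with the conformal factor. The second variation of the Euclidean action on them is $(c/\kappa)\langle Y,\mathcal PY\rangle$.

Since $\nabla d\phi$ has components only along $\Sigma$, Eq.~\eqref{P2} is block diagonal. Let $j(j+1)$ denote the eigenvalues on the unit sphere. The block $k_{ab}$ has eigenvalues $j(j+1)+\lambda-2$, where $j=0$ occurs only for the trace and $\lambda$ runs over the scalar spectrum of $\Sigma$, including zero. The block $k_{ai}$ has the same expression, with $j\geq1$ and $\lambda$ in the spectrum of $\dR$.

On the block $(k_{ij},\xi)$, the operator is $j(j+1)$ plus the operator \eqref{P1} of $\Sigma$ itself. The latter is diagonalized by three families, which together are complete:
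\begin{itemize}
\item On $(H\sigma_{ij},0)$ it acts as $-\Delta-2$.
\item On $(2\nabla_{(i}v_{j)},v^k\partial_k\phi)$ we have $\delta E=\delta\tau=0$ and $w=-(\dR-2)v$, so it acts on $v$ as $\dR-2$.
\item On $\TT$ we have $w=0$, and it acts as $\LL\geq0$.
\end{itemize}

By Eq.~\eqref{gap}, the only negative eigenvectors of $\mathcal P$ are the constant rescalings of the two factors. Their sum is pure trace, hence orthogonal to all traceless perturbations. Their difference is transverse and traceless, and is the Ginsparg--Perry mode \cite{GP}. Thus \emph{the instanton has exactly one negative mode, with eigenvalue $-2\Lambda$, for every vortex configuration with $KQ<2$.}

\section{Final remarks}

The stability of a bumpy black hole is decided by the second variation of its horizon map. Mixing with the metric adds no further instability, because the vortices raise the horizon curvature above $\gamma$ and thereby open the gap \eqref{gap}. In the axial and polar sectors, the bumps enter only through the Laplace spectrum of $\Sigma$, which replaces the angular eigenvalues in the Regge--Wheeler and Zerilli equations.

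The protection by vorticity proposed in Ref.~\cite{CGHV} thus holds at the linear level for $\mathbb{CP}^1$ and for holomorphic maps into any K\"ahler target. It fails for the full pion field when $\Lambda\geq0$, where the configurations depart from equilibrium within a few light-crossing times. Large AdS black holes are stable even in the pion model, so they remain suitable backgrounds for holography.

Our results concern linear perturbations of neutral black holes with compact horizons. We have not treated non-compact branes, nonlinear stability or the endpoint of the pion instability. For astrophysical applications, the next question is whether an isospin chemical potential or a higher-order term in the chiral Lagrangian can hold the pion field on the equator.

\begin{thebibliography}{99}
\bibitem{RW} T. Regge and J. A. Wheeler, Phys. Rev. \textbf{108}, 1063 (1957).
\bibitem{Z} F. J. Zerilli, Phys. Rev. Lett. \textbf{24}, 737 (1970).
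\bibitem{KI} H. Kodama and A. Ishibashi, Prog. Theor. Phys. \textbf{110}, 701 (2003); \textbf{111}, 29 (2004).
\bibitem{GH} G. Gibbons and S. A. Hartnoll, Phys. Rev. D \textbf{66}, 064024 (2002).
\bibitem{Hartnoll} S. A. Hartnoll, JHEP \textbf{08}, 019 (2003).
\bibitem{CGHV} F. Canfora, A. Gomberoff, C. Henr\'iquez-Baez and A. Vera, Phys. Rev. D \textbf{113}, 084068 (2026), arXiv:2601.22914.
\bibitem{CGHO1} F. Canfora, N. Grandi, C. Henr\'iquez-B\'aez and J. Oliva, JHEP \textbf{08}, 123 (2026), arXiv:2603.04611.
\bibitem{CGHO2} F. Canfora, N. Grandi, C. Henr\'iquez-B\'aez and J. Oliva, ``Bumpy horizons from non-linear sigma models,'' arXiv:2608.07736.
\bibitem{GHV} A. Gomberoff, C. Henr\'iquez-Baez and A. Vera, ``Semiclassical decay of de Sitter space into black holes with vortex-deformed horizons,'' arXiv:2606.23624.
\bibitem{WT} H. Watabe and T. Torii, ``Perturbations of global monopoles as a black hole's hair,'' arXiv:gr-qc/0307074.
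\bibitem{CM} ``Thermodynamic and dynamical instability of the Canfora-Maeda black hole,'' arXiv:2612.41144.
\bibitem{EL} J. Eells and L. Lemaire, Bull. London Math. Soc. \textbf{10}, 1 (1978).
\bibitem{KW} J. L. Kazdan and F. W. Warner, Ann. Math. \textbf{99}, 14 (1974).
\bibitem{LT} R. A. Lafuente and A. Thompson, ``Expanding Ricci solitons and Higgs bundles,'' arXiv:2506.11362.
\bibitem{Moser} J. Moser, Indiana Univ. Math. J. \textbf{20}, 1077 (1971).
\bibitem{BM} S. Bando and T. Mabuchi, Adv. Stud. Pure Math. \textbf{10}, 11 (1987).
\bibitem{Bern} B. Berndtsson, Invent. Math. \textbf{200}, 149 (2015).
\bibitem{ACGO} M. Astorino, F. Canfora, A. Giacomini and M. Ortaggio, Phys. Lett. B \textbf{776}, 236 (2018), arXiv:1711.08100.
\bibitem{Lawson} H. B. Lawson, Ann. Math. \textbf{92}, 335 (1970).
\bibitem{KIS} H. Kodama, A. Ishibashi and O. Seto, Phys. Rev. D \textbf{62}, 064022 (2000).
\bibitem{GS} U. H. Gerlach and U. K. Sengupta, Phys. Rev. D \textbf{19}, 2268 (1979).
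\bibitem{ST} O. Sarbach and M. Tiglio, Phys. Rev. D \textbf{64}, 084016 (2001).
\bibitem{MP} G. Michalogiorgakis and S. S. Pufu, JHEP \textbf{02}, 023 (2007).
\bibitem{Almgren} F. J. Almgren, Ann. Math. \textbf{84}, 277 (1966).
\bibitem{Calabi} E. Calabi, J. Diff. Geom. \textbf{1}, 111 (1967).
\bibitem{GHP} G. W. Gibbons, S. W. Hawking and M. J. Perry, Nucl. Phys. B \textbf{138}, 141 (1978).
\bibitem{GP} P. Ginsparg and M. J. Perry, Nucl. Phys. B \textbf{222}, 245 (1983).
\end{thebibliography}

\end{document}
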